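\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30truemm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\hn}{\widehat{\mathfrak{n}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Trans}{\mathrm{Trans}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tl}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
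\newcommand{\pair}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\title[Serre Duality and Co-tempered $A$-packets]
{Serre Duality and the Local Intertwining Relation \\ for Co-tempered $A$-packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Atobe, Gan, Ichino, Kaletha, M\'inguez and Shin constructed the co-tempered
$A$-packets of quasi-split $p$-adic classical groups, and proved the endoscopic
character relations and the local intertwining relation for them.
We give a short proof of this theorem in the same generality.
Viewed as a Serre functor, Aubert duality takes standard intertwining operators
to standard intertwining operators, with no undetermined scalar.
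The local intertwining relation then follows from the tempered case,
and the signs that arise combine into a single determinant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
The endoscopic classification of Arthur \cite{Ar} and Mok \cite{Mok} is proved by induction.
Tempered parameters are treated first, and general $A$-parameters are then reached by globalization.
The globalization needs a supply of non-tempered $p$-adic parameters
for which the local theorems are already known.
Arthur proposed to obtain them from tempered parameters by Aubert duality.
This was carried out in the third main theorem of \cite{AGIKMS} (Theorem 1.10.5 there),
from which that paper takes its title.
Our aim is to give a simpler proof of that theorem.

\subsection{Context}
Let $\phi$ be a tempered parameter, and let $\psi=\widehat\phi$ be the co-tempered parameter
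obtained by exchanging the two copies of $\SL_2(\C)$.
The packet $\Pi_\psi$ consists of the Aubert duals of the members of $\Pi_\phi$.
Its character relations rest on the compatibility of Aubert duality with transfer,
due to Hiraga \cite{Hi} and Xu \cite{X2}.
The pairing with the component group has to be corrected by a sign,
as was found in \cite{LLS} and \cite{AGIKMS}.

The hard part is the local intertwining relation, which prescribes the eigenvalues
of normalized intertwining operators.
Aubert duality was known to respect these operators up to a scalar;
see \cite[Appendix A]{KMSW} and \cite[Appendix B]{AGIKMS}, and the earlier work of Ban \cite{Ba}.
In \cite{AGIKMS} the scalar is found indirectly.
After a reduction to maximal parabolic subgroups,
one eigenvalue is expressed through the Langlands data of a well-chosen summand.
The resulting identity of local factors is checked by an induction with four cases,
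one of which leaves the class of co-tempered parameters.
The whole proof occupies Sections 4--7 and Appendices B and C of \cite{AGIKMS},
and it uses the other two main theorems of that paper.
More recently, \cite{AKMS} compared tempered and co-tempered operators directly
for $\GL_2$ over a division algebra, where duality fixes the inducing representation.

\subsection{Results, proofs and organization}
Let $\fh_\phi$ be the Lie algebra of the centralizer of the infinitesimal parameter of $\phi$,
and write $\bS\pi$ for the Aubert dual of $\pi$.
We prove (Theorem \ref{main}) that all the required relations hold for the pairing
\[
\pair{s,\bS\pi}_\psi=\det(s\,|\,\fh_\phi)\,\pair{s,\pi}_\phi .
\]
By Lemma \ref{sgn}, this is the pairing of \cite{AGIKMS}.

The main step is in Section \ref{sec.duality}.
A standard intertwining operator between opposite parabolic subgroups is determined
by the unit of second adjointness and the counit of Frobenius reciprocity.
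A Serre functor respects adjunctions, and so the unknown scalar is $1$
(Proposition \ref{J}).
Three signs remain in the local intertwining relation.
They come from the normalizing factors,
from the general linear factors of the Levi subgroup (Section \ref{sec.GL}),
and from its classical factor.
In Section \ref{sec.LIR} we identify them with the determinants on three complementary
subspaces of $\fh_\phi$.
All Levi subgroups and all Weyl elements are treated at once.
We need no Langlands data for classical groups,
no parameters other than tempered and co-tempered ones,
and neither of the other two main theorems of \cite{AGIKMS}.
We comment on those two theorems in Appendix \ref{sec.other},
where we claim only a partial simplification.

\subsection{What is borrowed}
We quote general duality theory for $p$-adic groups from \cite{SS,NP,BBK,FP},
and its compatibility with automorphisms from the preprint \cite{CK}.
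Lemma \ref{symbol} is a variant of the fact, recorded in \cite[Section 2.6]{CK},
that cohomological duality exchanges the two adjunctions.
Characterizing intertwining operators through the geometric lemma is standard \cite[IV.1]{W}.
For the character relations (Section \ref{sec.ECR}) we keep the plan of
\cite[Section 5]{AGIKMS}, with the Jacquet module method of M{\oe}glin \cite{Moe} and Xu \cite{X1},
which we need only for discrete parameters.
The use in Section \ref{sec.GL} of one standard module containing both
$\pi_\phi$ and $\pi_\psi$ also comes from \cite{AGIKMS}.
We have not found Proposition \ref{J} or the determinant argument in the literature.

\section{Arthur's relations and the main theorem}\label{sec.main}
This section fixes notation and states the theorem.
The normalizations are those of \cite[Section 1]{AGIKMS}.

\subsection{Groups and parameters}
Let $F$ be a non-archimedean local field of characteristic zero,
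and let $G$ be a quasi-split group $\SO_{2n+1}(F)$, $\Sp_{2n}(F)$, $\rO_{2n}(F)$ or $\rU_n$.
Let $E$ be the quadratic extension defining $\rU_n$ in the last case, and $E=F$ otherwise.
We write $\hg$ for the Lie algebra of the dual group,
and $N$ for the dimension of its standard representation.
Fix an additive character of $F$ and a splitting of $G^\circ$.
For $G=\rO_{2n}(F)$, fix an involution $\epsilon\in G\setminus G^\circ$ preserving the splitting.
Normalized induction and Jacquet functors are denoted by $I_P$ and $r_P$.

If $\alpha$ is an isomorphism of groups, an \emph{$\alpha$-isomorphism} $A\colon V\to V'$
of representations is a linear bijection with $A\,V(g)=V'(\alpha(g))A$.
Suppose that $\alpha$ is an automorphism of a product of groups $\GL_k(E)$ preserving the splitting,
and that $\pi$ is irreducible and $\alpha$-stable.
The standard module of $\pi$ has a unique $\alpha$-automorphism fixing its Whittaker functionals.
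We write $A_\alpha(\pi)$ for the induced operator on $\pi$.
Let $\theta$ be the involution of $\GL_N(E)$ in the inner class of $g\mapsto{}^t\ol{g}^{-1}$
that preserves the splitting.
If $\psi$ is a conjugate-self-dual $A$-parameter, then $A_\theta(\pi_\psi)$ extends
the associated representation $\pi_\psi$ to a representation $\tl\pi_\psi$
of $\GL_N(E)\rtimes\pair{\theta}$.

A tempered parameter for $G$ is viewed as a representation
$\phi=\bigoplus\rho\boxtimes S_a$ of $W_E\times\SL_2(\C)$ with a conjugate-self-dual form.
Let $S_\phi$ be its group of isometries, and put $\cA_\phi=\pi_0(S_\phi/\{\pm1\})$.
This group is generated by the elements $e(\rho,a)$
that act by $-1$ on one summand $\rho\boxtimes S_a$ of the same type as $\phi$,
and trivially on its complement.
For $\psi=\widehat\phi$ we have $\cA_\psi=\cA_\phi$ and $s_\psi=\phi(1,-1)$,
and the $L$-parameter attached to $\psi$ is
\[
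\phi_\psi(w)=\phi\bigl(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2})\bigr).
\]
Regard $\phi_\psi$ as a homomorphism $W_F\to{}^LG^\circ$, and set
\[
\fh_\phi=\hg^{\,\phi_\psi(W_F)},\qquad
\sgn_\phi(s)=\det(\mathrm{Ad}(s)\,|\,\fh_\phi)\quad(s\in S_\phi).
\]
Thus $\fh_\phi$ is the Lie algebra of the isometry group of $\phi_\psi$
(see \cite[Section 8]{GGP} for $\rU_n$).
The trace form is non-degenerate on $\fh_\phi$, and $S_\phi$ preserves it.
Hence $\sgn_\phi$ is a quadratic character of $\cA_\phi$.

Finally, arrange as many irreducible constituents of $\phi_\psi$ as possible
in pairs $(\rho,{}^c\rho^\vee)$, and let $r(\phi)$ be the number of pairs.
The constituents left over are conjugate-self-dual and distinct.

\subsection{Endoscopic character relations}
Given a packet $\Pi_\psi$ with a pairing, put
\[
\Theta(\psi,s)=\sum_{\pi\in\Pi_\psi}\pair{s\,s_\psi,\pi}_\psi\,\pi ,
\]
where $s_\psi=1$ if $\psi$ is tempered.
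Represent $s$ by a product of elements $e(\rho,a)$, and let $\psi_\pm$ be its eigenspaces.
Up to twists by conjugate-self-dual characters, these are parameters for classical groups $G_\pm$.
We absorb the twists and the indices $(G:G^\circ)$, $(G_\pm:G_\pm^\circ)$
into the Whittaker-normalized transfer of characters. The relations then read
\begin{align}
\Trans\,\Theta(\psi,1)&=\tl\pi_\psi, \tag{ECR1}\label{ECR1}\\
\Trans\bigl(\Theta(\psi_+,1)\otimes\Theta(\psi_-,1)\bigr)&=\Theta(\psi,s). \tag{ECR2}\label{ECR2}
\end{align}
The first is an identity of characters on $\GL_N(E)\rtimes\theta$.
The second is one on $G^\circ$, or on $G^\circ\epsilon$ if $G=\rO_{2n}(F)$ and $\det s=-1$.
For $\rO_{2n}(F)$ one has $\pair{s,\pi\otimes\det}=\det(s)\pair{s,\pi}$,
so $\Theta(\psi,s)$ vanishes on the other component.

\subsection{Normalized intertwining operators}\label{sec.NIO}
Let $P$ be a standard parabolic subgroup with Levi subgroup
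\[
M=M_\GL\times G_0,\qquad M_\GL=\GL_{k_1}(E)\times\dots\times\GL_{k_t}(E).
\]
Let $\phi_M=\phi_1\oplus\dots\oplus\phi_t\oplus\phi_0$ be a tempered parameter for $M$,
with $\phi_i=\rho_i\boxtimes S_{b_i}$ irreducible and conjugate-self-dual for $i\geq1$.
Let $\phi$ be the resulting parameter for $G$.
It acts on $X_0\oplus\bigoplus_{i=1}^t(X_i\oplus X_{-i})$,
by $\phi_i$ on $X_i$ and by ${}^c\phi_i^\vee$ on $X_{-i}$.
Put $\psi_M=\widehat\phi_M$ and $\psi=\widehat\phi$.
In this subsection, $\chi$ stands for either $\phi$ or $\psi$.

For $\lambda\in\C^t$, a subscript $\lambda$ denotes the twist by $\prod_i|\det g_i|_E^{\lambda_i}$.
The roots of $G$ divide $\R^t$ into chambers, and each chamber gives a parabolic subgroup $Q=MN_Q$.
The torus $\widehat{A}=(\C^\times)^t$, acting on $X_{\pm i}$ by $x_i^{\pm1}$,
decomposes $\hg$ into weight spaces $\hg_\beta$.
Let $\Sigma_Q$ be the set of weights that are positive on the chamber of $Q$.
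Let $J_{Q'|Q}$ be the standard intertwining operator,
given by integration over $N_{Q'}\cap N_{\ol Q}$.
For $\pi_M\in\Pi_{\chi_M}$, put
\[
R_{Q'|Q}(\pi_M,\chi)=
\Bigl(\prod_{\beta\in\Sigma_Q\setminus\Sigma_{Q'}}\gamma_A(0,\hg_\beta\circ\phi_{\chi_M,\lambda})\Bigr)
J_{Q'|Q}(\pi_{M,\lambda})\Big|_{\lambda=0},
\]
where $\gamma_A(z,U)=\varepsilon(z,U)L(1+z,U)/L(z,U)$,
and $\phi_{\chi_M}=\phi_M$ if $\chi=\phi$.
These operators are holomorphic at $\lambda=0$, and they are invertible if $\chi=\phi$
(\cite[Proposition 2.3.1]{Ar}, \cite[Proposition 3.3.1]{Mok}).
The product formula for the integrals \cite[IV.3]{W} gives
\begin{equation}\label{product}
R_{Q''|Q}=R_{Q''|Q'}R_{Q'|Q}\quad\text{if no wall separates $Q'$ from both $Q$ and $Q''$}.
\end{equation}

The elements of Arthur's group $\mathfrak{N}_\chi$ are represented by
elements $u\in S_\phi$ normalizing $\widehat{A}$.
Such a $u$ permutes the spaces $X_{\pm i}$, and restricts to some $s_0\in S_{\phi_0}$ on $X_0$.
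Let $s_u$ be its image in $\cA_\phi$,
and let $\tl w\in G$ be the Tits lifting of its Weyl element $w_u$.
Conjugation by $\tl w$ acts on $M_\GL$ by an automorphism $\alpha$ preserving the splitting.
It carries the $i$-th factor to the $j$-th by the identity if $uX_i=X_j$,
and by $\theta$ if $uX_i=X_{-j}$.
On $G_0$ it is conjugation by $\epsilon_0$, where $\epsilon_0=\epsilon$
if $G=\rO_{2n}(F)$ and $\det s_0=-1$, and $\epsilon_0=1$ otherwise.
For $\pi_M=\tau\boxtimes\pi_0$, the operator $\pair{\tl u,\tl\pi_M}\tl\pi_M(w_u)$
of \cite[Section 2.4]{Ar} and \cite[Section 3.4]{Mok} is
\begin{equation}\label{Au}
A_u(\pi_M,\chi)=A_\alpha(\tau)\otimes\pair{s_0,\pi_0}_{\chi_0}\,\pi_0(\epsilon_0).
\end{equation}
(In \cite{AGIKMS} it is specified by a twisted character identity on $M$.
The operator \eqref{Au} satisfies that identity, which factors into \eqref{ECR2} for $G_0$
and, for each cycle of $\alpha$, either \eqref{ECR1} or a tautology.)

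For an $\mathrm{Ad}(\tl w)$-automorphism $A$ of $\pi_M$, define
\[
\ell(A)\colon I_Q(\pi_M)\to I_{\tl wQ\tl w^{-1}}(\pi_M),\qquad (\ell(A)f)(g)=Af(\tl w^{-1}g).
\]
Arthur's self-intertwining operator $\pair{\tl u,\tl\pi_M}R_P(w_u,\tl\pi_M,\chi_M)$ is
\[
R(u,\pi_M,\chi)=C\cdot\ell(A_u(\pi_M,\chi))\circ R_{\tl w^{-1}P\tl w|P}(\pi_M,\chi).
\]
Here $C$ is the inverse of a product of Langlands $\lambda$-factors.
We use only that it is independent of $\pi_M$ and $\chi$.
Our measures on unipotent groups are products of measures on root subgroups,
chosen compatibly with $\mathrm{Ad}(\tl w)$. Any other choice would only change $C$.
The local intertwining relation is the assertion
\begin{equation}\tag{LIR}\label{LIR}
R(u,\pi_M,\chi)|_\pi=\pair{s_u,\pi}_\chi
\quad\text{for every irreducible summand }\pi\subset I_P(\pi_M).
\end{equation}
When $\bigoplus_{\pi_M}I_P(\pi_M)$ is multiplicity-free,
this is equivalent to Arthur's formulation as an identity of distributions,
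by \eqref{ECR2} and the linear independence of characters.

\subsection{Main Theorem}
We work at the stage of the induction where the tempered case is complete.

\begin{hyp}\label{hyp}
The local theorems of \cite{Ar,Mok} hold for the tempered parameters $\phi$
of $G$ and of the classical groups with smaller $N$. Namely:
\begin{itemize}
\item $\Pi_\phi$ is a set, which the pairing identifies with the dual of $\cA_\phi$;
\item \eqref{ECR1}, \eqref{ECR2} and \eqref{LIR} hold;
\item if $\phi$ comes from a Levi subgroup $M$, then
$\bigoplus_{\pi_M\in\Pi_{\phi_M}}I_P(\pi_M)=\bigoplus_{\pi\in\Pi_\phi}\pi$,
compatibly with restriction of the pairing.
\end{itemize}
\end{hyp}

\begin{thm}[cf.~{\cite[Theorem 1.10.5]{AGIKMS}}]\label{main}
Assume Hypothesis \ref{hyp}.
Let $\phi$ be a tempered parameter for $G$, and let $\psi=\widehat\phi$.
With the Aubert duality functor $\bS$ of Section \ref{sec.serre}, define
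\[
\Pi_\psi=\{\bS\pi\,|\,\pi\in\Pi_\phi\},\qquad
\pair{s,\bS\pi}_\psi=\sgn_\phi(s)\pair{s,\pi}_\phi .
\]
\begin{enumerate}
\item $\Pi_\psi$ is a multiplicity-free set of irreducible representations,
each $\pair{\cdot,\bS\pi}_\psi$ is a character of $\cA_\psi$,
and \eqref{ECR1} and \eqref{ECR2} hold.
\item If $\psi$ comes from $\psi_M$ as in Section \ref{sec.NIO},
then \eqref{LIR} holds for all $\pi_M\in\Pi_{\psi_M}$ and all $u\in\mathfrak{N}_\psi$.
\end{enumerate}
\end{thm}

In \cite{AGIKMS} one also assumes the local theorems for all $A$-parameters of smaller groups.
For co-tempered parameters, the packets so assumed agree with ours,
because \eqref{ECR1} and \eqref{ECR2} determine a packet and its pairing.

\section{Intertwining operators vs.~Aubert duality}\label{sec.duality}
Here we compute the Aubert dual of a standard intertwining operator.
No endoscopy is involved.

\subsection{Aubert duality as Serre duality}\label{sec.serre}
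In this subsection and the next, $G^\circ$ is any connected reductive group over $F$.
The group $G$ contains $G^\circ$ as an open normal subgroup of finite index,
and acts on it by algebraic automorphisms.
Let $\Rep(G)$ be the category of smooth representations of finite length.
We write $V\in\Rep(G)_d$, or $d(V)=d$, if every irreducible subquotient of $V|_{G^\circ}$
has cuspidal support on a Levi subgroup $L$ whose split center $A_L$ has dimension $d$.
Ext groups are taken among all smooth representations.

\begin{thm}[{\cite[III.3]{SS}, \cite{NP}, \cite{BBK}, \cite[Theorems 1.3, 1.4]{FP}}]\label{serre}
For $V\in\Rep(G)_d$, there are $\bS V\in\Rep(G)_d$ and a linear form $t_V$
on $\Ext_G^d(V,\bS V)$ such that
\[
\Hom_G(W,\bS V)\times\Ext^d_G(V,W)\to\C,\qquad(h,\xi)\mapsto t_V(h\circ\xi)
\]
is a perfect pairing for all $W\in\Rep(G)$.
The functor $\bS$ is an exact autoequivalence.
If $G=G^\circ$, then $\bS V=\Ext^d_G(V,C_c^\infty(G))^\vee$,
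and this is the Aubert dual of $V$ when $V$ is irreducible.
\end{thm}

The pair $(\bS V,t_V)$ is unique up to a unique isomorphism.
For $T\colon V\to V'$, the map $\bS T$ is characterized by
\begin{equation}\label{ST}
t_{V'}(\bS T\circ\xi)=t_V(\xi\circ T),\qquad\xi\in\Ext^d_G(V',\bS V).
\end{equation}
By uniqueness, an $\alpha$-isomorphism $A\colon V\to V'$ determines an $\alpha$-isomorphism
$\bS A\colon\bS V\to\bS V'$ such that $(\alpha,A,\bS A)$ transports $t_V$ to $t_{V'}$.
We have $\bS(cA)=c\,\bS A$ for $c\in\C^\times$.
Since inner automorphisms act trivially on Ext groups,
\begin{equation}\label{inner}
\bS(V(g))=(\bS V)(g),\qquad g\in G.
\end{equation}
The references treat $G=G^\circ$.
In general, \eqref{inner} defines an action of $G$ on $\bS(V|_{G^\circ})$,
and the theorem follows by taking $G/G^\circ$-invariants.

We note two formal consequences.
If $Y$ is a finite-dimensional unipotent representation, then
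\begin{equation}\label{tensor}
\bS(V\otimes Y)=\bS V\otimes Y,\quad\text{naturally in }Y,
\end{equation}
because $\otimes\,Y^*$ is both left and right adjoint to $\otimes\,Y$.
By the K\"unneth formula, $\bS(V_1\boxtimes V_2)=\bS V_1\boxtimes\bS V_2$ for irreducible $V_i$,
compatibly with $\alpha$-automorphisms of each factor.

We also need the character of $\bS V$.
Let $G=G^\circ\rtimes\pair{\vartheta}$, where $\vartheta^2=1$ and $\vartheta$ preserves a splitting.
Put $D^\vartheta=\sum_P(-1)^{\dim A_M^\vartheta}I_P\,r_P$,
the sum being over the $\vartheta$-stable standard parabolic subgroups $P=MN_P$.
Then, for irreducible $V$,
\begin{equation}\label{character}
D^\vartheta V=(-1)^{d(V)}\,\bS V\quad\text{as characters on }G^\circ\vartheta .
\end{equation}
This is the main theorem of \cite{BBK} with the action of $\vartheta$ recorded, as follows.
Suppose first that $A_{G^\circ}=1$.
That theorem identifies $(\bS V)^\vee$ with the only cohomology group, in degree $d(V)$,
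of the Aubert complex of $V^\vee$.
The identification is canonical, and its compatibility with automorphisms is verified in \cite{CK}.
The complex has the terms $(I_Pr_{\ol P}V)^\vee\otimes\bigwedge^{\mathrm{top}}\fa_M$
in degree $\dim\fa_M$.
Now take traces. We have $\det(-\vartheta\,|\,\fa_M)=(-1)^{\dim A_M^\vartheta}$,
and $I_P$ and $I_{\ol P}$ give the same twisted characters, so \eqref{character} follows.
In general, pull back along the isogeny $A_{G^\circ}\times G_1\to G^\circ$,
where $G_1$ is the connected kernel of the rational characters.
The split torus adds $\dim A_{G^\circ}$ to $d$,
and it twists $\bS V$ by $\bigwedge^{\mathrm{top}}\fa_{G^\circ}$, by the next lemma.
Both sides of \eqref{character} thus acquire the factor $(-1)^{\dim A_{G^\circ}^\vartheta}$.

\begin{lem}\label{cuspidal}
Let $\sigma$ be an irreducible supercuspidal representation of a connected group $L$,
and let $B$ be an $\alpha$-automorphism of $\sigma$.
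Then $\bS\sigma\cong\sigma$ and $\bS B=\det(\alpha\,|\,\fa_L)\,B$.
\end{lem}
\begin{proof}
Let $L^1$ be the subgroup generated by the compact subgroups of $L$.
As $\sigma|_{L^1}$ is projective,
$\Ext^i_L(\sigma,\sigma)=H^i(L/L^1,\End_{L^1}(\sigma))$.
The lattice $L/L^1$ acts on $\End_{L^1}(\sigma)$ through a finite quotient, with invariants $\C$.
So $\Ext^d_L(\sigma,\sigma)=\bigwedge^d\fa_{L,\C}^*$ for $d=\dim\fa_L$.
This is nonzero, whence $\bS\sigma\cong\sigma$.
The triple $(\alpha,B,B)$ acts on it by $\det(\alpha\,|\,\fa_L)=\pm1$.
\end{proof}

\subsection{Parabolic induction}\label{sec.induction}
Let $P=MN_P$ and $\ol P=MN_{\ol P}$ be opposite parabolic subgroups.
Here $M\cap G^\circ$ is a Levi subgroup of $G^\circ$, and $M$ normalizes $N_P$ and $N_{\ol P}$.
There are natural maps
\[
\eta\colon V\to r_{\ol P}I_PV,\qquad\ev\colon r_{\ol P}I_{\ol P}V\to V.
\]
The map $\ev$ is evaluation at $1$.
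The map $\eta$ sends $v$ to the class of a function $f$ supported on the open cell $PN_{\ol P}$
with $\int_{N_{\ol P}}f=v$.
Frobenius reciprocity says that $h\mapsto\ev\circ r_{\ol P}(h)$ is a bijection
$\Hom_G(W,I_{\ol P}V)\to\Hom_M(r_{\ol P}W,V)$.
Bernstein's second adjointness theorem (see \cite{BK}) says that
$\xi\mapsto r_{\ol P}(\xi)\circ\eta$ is a bijection
$\Ext^i_G(I_PV,W)\to\Ext^i_M(V,r_{\ol P}W)$.
It passes from $G^\circ$ to $MG^\circ$ by taking invariants,
and then to $G$ by Frobenius reciprocity.

Define
\[
c_P\colon\Ext^i_G(I_PV,I_{\ol P}V')\to\Ext^i_M(V,V'),\qquad
c_P(\xi)=\ev\circ r_{\ol P}(\xi)\circ\eta .
\]
Since $\eta$ and $\ev$ are natural transformations of exact functors,
\begin{equation}\label{natural}
c_P\bigl(I_{\ol P}(y)\circ\xi\circ I_P(x)\bigr)=y\circ c_P(\xi)\circ x
\end{equation}
for all Ext classes $x$ and $y$.
By the two adjunctions, $(I_{\ol P}\bS V,\,t_V\circ c_P)$ has the property
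that defines $(\bS I_PV,\,t_{I_PV})$. \emph{We always identify these two pairs.}

This identification has three properties.
It is natural in $V$, by \eqref{ST} and \eqref{natural}.
It respects induction in stages, because $\eta$ and $\ev$ do.
It respects every automorphism of $G$ compatible with the measures,
because its construction involves no other choice.
The operator $\ell(A)$ of Section \ref{sec.NIO} is transport by $(\mathrm{Ad}(\tl w),A)$
followed by the action of $\tl w^{-1}$. So the last property and \eqref{inner} give
\begin{equation}\label{ell}
\bS(\ell(A))=\ell(\bS A).
\end{equation}

\begin{lem}\label{symbol}
For every $T\colon I_PV\to I_{\ol P}V$, we have $c_{\ol P}(\bS T)=\bS(c_P(T))$.
\end{lem}
\begin{proof}
Let $x\in\Ext^d_M(V,\bS V)$, and apply \eqref{ST} to $T$ and $\xi=I_{\ol P}(x)$.
By \eqref{natural}, the result is
\[
t_V\bigl(c_{\ol P}(\bS T)\circ x\bigr)=t_V\bigl(x\circ c_P(T)\bigr).
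\]
This is the equation that characterizes $\bS(c_P(T))$.
\end{proof}

\subsection{Standard intertwining operators}\label{sec.J}
We return to the groups $M\subset G$ of Section \ref{sec.NIO}.
Fix $\lambda_0\in\Z^t$ lying on no wall.
For $z\in\C$, write $V_z=V_{z\lambda_0}=V\otimes e^{z\nu}$,
where $\nu\colon M\to\R$ is a homomorphism.

\begin{prop}\label{J}
Let $V$ be an irreducible representation of $M$, and let $Q$, $Q'$ belong to adjacent chambers.
Let $b(z)$ be a meromorphic function such that $T(z)=b(z)J_{Q'|Q}(V_z)$ is holomorphic at $0$.
Then $T'(z)=b(z)J_{\ol{Q'}|\ol Q}((\bS V)_z)$ is holomorphic at $0$, and
\[
\bS(T(0))=T'(0).
\]
\end{prop}
\begin{proof}
It suffices to prove the equality when both families are holomorphic.
Indeed, if $T'$ had a pole of order $j>0$, then the equality for $z^jb(z)$ would give $\bS(0)\neq0$.
By induction in stages, we may replace $G$ by the product of $M$
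and the connected Levi subgroup attached to the common wall.
Then $G=MG^\circ$ and $Q'=\ol Q$.

Let $\cO_m=\C[z]/(z^m)$, with $M$ acting through $e^{z\nu}$.
Taylor expansion turns the two families into $\cO_m$-linear maps
of representations of finite length,
\[
T_m\colon I_Q(V\otimes\cO_m)\to I_{\ol Q}(V\otimes\cO_m),\qquad
T'_m\colon I_{\ol Q}(\bS V\otimes\cO_m)\to I_Q(\bS V\otimes\cO_m).
\]
By \eqref{tensor}, $\bS T_m$ has the same source and target as $T'_m$.
It is $\cO_m$-linear, and it reduces to $\bS(T(0))$ modulo $z$.
For $f$ supported on the open cell, we have $(J_{\ol Q|Q}f)(1)=\int_{N_{\ol Q}}f$.
Hence $b$ is holomorphic at $0$,
and both $c_Q(T_m)$ and $c_{\ol Q}(T'_m)$ are multiplication by $b(z)$.
By Lemma \ref{symbol}, so is $c_{\ol Q}(\bS T_m)$.
Therefore the map
\[
\varphi\colon r_QI_{\ol Q}(\bS V\otimes\cO_m)\to\bS V\otimes\cO_m
\]
that corresponds to $\bS T_m-T'_m$ under Frobenius reciprocity vanishes on the image of $\eta$.

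Let $\varpi$ be a uniformizer of $F$,
and let $a$ be the central element $(\varpi^{-\lambda_{0,i}})_i$ of $M_\GL$.
For $w$ in the Weyl group of $G^\circ$, the number $\nu(waw^{-1})$ is a fixed positive multiple
of the invariant inner product $(w\lambda_0,\lambda_0)$.
So $\nu(waw^{-1})\neq\nu(a)$ unless $w$ is in the Weyl group of $M^\circ$.
By the geometric lemma \cite[Theorem 5.2]{BZ}, the cokernel of $\eta$ has a filtration
indexed by the non-open cells $\ol QwQ$.
On the piece indexed by $w$, the element $a$ acts through the action of $waw^{-1}$
on a Jacquet module of $\bS V$, multiplied by $e^{z\nu(waw^{-1})}$.
Hence the cokernel is killed by a finite product
\[
\prod_j\bigl(a-\mu_je^{z\nu_j}\bigr),\qquad\mu_j\in\C^\times,\quad\nu_j\neq\nu(a),
\]
which is independent of $m$.
On the target of $\varphi$, the element $a$ acts by $\mu e^{z\nu(a)}$ for some $\mu\in\C^\times$.
The product therefore acts there by a nonzero power series,
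whose order $k$ is independent of $m$.

It follows that $z^k\varphi=0$, and so $z^k(\bS T_m-T'_m)=0$.
The target of $T'_m$ is free over $\cO_m$.
Taking $m=k+1$, we get $\bS T_m\equiv T'_m \bmod z$.
\end{proof}

\section{Signs for general linear groups}\label{sec.GL}
We now compare Aubert duality with Whittaker normalizations.
Recall that $\bS\pi_\phi\cong\pi_\psi$ for a tempered parameter $\phi$ of $\GL_N(E)$
and $\psi=\widehat\phi$ (see \cite[Section 9]{Z} and \cite{Au}).
The standard module of $\pi_\psi$ is induced from the supercuspidal representations
attached to the constituents of $\phi_\psi$, in any order with non-increasing exponents.
It contains $\pi_\psi$ exactly once, and its unique generic subquotient is $\pi_\phi$.

\subsection{Whittaker normalizations vs.~Aubert duality}
\begin{lem}\label{whittaker}
Let $\alpha$ be an automorphism of finite order of a product of general linear groups,
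preserving the splitting.
Let $\tau$ be an $\alpha$-stable irreducible tempered representation.
Suppose that the standard module of $\bS\tau$ is $I_Q\sigma$,
where $Q$ is an $\alpha$-stable standard parabolic subgroup and $\sigma$ is irreducible.
Suppose also that $\sigma$ has an $\alpha$-automorphism $B$
with $(\bS\sigma,\bS B)\cong(\sigma,\kappa B)$ for a scalar $\kappa$. Then
\[
\bS(A_\alpha(\tau))=\kappa\,A_\alpha(\bS\tau).
\]
\end{lem}
\begin{proof}
Rescale $B$ so that the induced $\alpha$-automorphism $I_Q(B)$ fixes the Whittaker functionals.
It then induces $A_\alpha(\tau)$ and $A_\alpha(\bS\tau)$ on the subquotients $\tau$ and $\bS\tau$.
The leading Laurent coefficient of $J_{\ol Q|Q}(\sigma\otimes\delta_Q^z)$ at $z=0$
is a nonzero map $I_Q\sigma\to I_{\ol Q}\sigma$.
It intertwines $I_Q(B)$ with $I_{\ol Q}(B)$,
since $\alpha$ has finite order and so preserves Haar measures.
Its image has the Langlands quotient $\bS\tau$ as a quotient.
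Hence $I_{\ol Q}(B)$ induces $A_\alpha(\bS\tau)$
on the unique subquotient $\bS\tau$ of $I_{\ol Q}\sigma$.
On the other hand, $\bS(I_Q(B))=\kappa\,I_{\ol Q}(B)$ by Section \ref{sec.induction},
and this operator induces $\bS(A_\alpha(\tau))$ on $\bS\tau$ because $\bS$ is exact.
\end{proof}

\subsection{The twisted dual of a tempered representation}
The next result is \cite[Proposition 4.1.3]{AGIKMS}; see also \cite[Lemma 3.2.2]{MW}.

\begin{prop}\label{beta}
If $\phi$ is tempered and conjugate-self-dual, then
$D^\theta\tl\pi_\phi=(-1)^{r(\phi)}\tl\pi_\psi$ on $\GL_N(E)\rtimes\theta$.
\end{prop}
\begin{proof}
Put $r=r(\phi)$ and $d=d(\pi_\phi)$.
The standard module of $\pi_\psi$ is induced from an irreducible $\theta$-stable representation
\[
\sigma=\rho_1\boxtimes\dots\boxtimes\rho_r\boxtimes\sigma_0\boxtimes
{}^c\rho_r^\vee\boxtimes\dots\boxtimes{}^c\rho_1^\vee
\]
of a $\theta$-stable standard Levi subgroup $L$.
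Here the $\rho_i$ are supercuspidal, and $\sigma_0$ (possibly absent) is induced from
distinct conjugate-self-dual supercuspidal representations.
Choose an extension $\tl\sigma$, with $\theta$ acting by $B$.

Consider a constituent of a Jacquet module of $\sigma_0$
along a proper $\theta$-stable parabolic subgroup.
Its first and last factors have disjoint conjugate-self-dual cuspidal supports,
so it is not $\theta$-stable.
Thus only $L$ itself contributes to the twisted character of $D^\theta\tl\sigma$,
which is that of $(-1)^r\tl\sigma$.
By \eqref{character}, $(\bS\sigma,\bS B)\cong(\sigma,(-1)^{d+r}B)$.
Lemma \ref{whittaker} gives $\bS(A_\theta(\pi_\phi))=(-1)^{d+r}A_\theta(\pi_\psi)$.
Now apply \eqref{character} to $\tl\pi_\phi$.
\end{proof}

\section{The endoscopic character relations}\label{sec.ECR}
This section proves Theorem \ref{main} (1).
From now on we assume Hypothesis \ref{hyp}.

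\subsection{Two sign identities}
\begin{lem}\label{sgn}
We have $\sgn_\phi(s)=(-1)^{r(\phi)-r(\phi_+)-r(\phi_-)}$ and $\sgn_\phi(s_\psi)=1$.
\end{lem}
\begin{proof}
Let $m_\rho^\pm$ be the multiplicity of an irreducible representation $\rho$ of $W_E$
in $\phi_{\psi_\pm}$.
The $(-1)$-eigenspace of $s$ on $\fh_\phi$ is $\Hom_{W_E}(\phi_{\psi_+},\phi_{\psi_-})$,
of dimension $\sum_\rho m^+_\rho m^-_\rho$.
The terms with $\rho\not\cong{}^c\rho^\vee$ occur in equal pairs.
So, modulo $2$, the sum counts the conjugate-self-dual $\rho$
for which $m_\rho^+$ and $m_\rho^-$ are both odd.
Their number is $r(\phi)-r(\phi_+)-r(\phi_-)$.
Finally, $s_\psi$ lies in the image of the diagonal torus of $\SL_2(\C)$,
which is a connected group acting orthogonally on $\fh_\phi$.
\end{proof}

\begin{lem}[cf.~{\cite[Proposition 5.1.2]{AGIKMS}, \cite{LLS}}]\label{parity}
For $\pi\in\Pi_\phi$, we have $\pair{s_\psi,\pi}_\phi=(-1)^{d(\pi)+r(\phi)}$.
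\end{lem}
\begin{proof}
We use induction on $N$.
Note that $s_\psi$ is the product of the $e(\rho,a)$ with $a$ even.
If $\phi$ is not discrete, write $\phi=\phi_1\oplus\phi_0\oplus{}^c\phi_1^\vee$
with $\phi_1=\rho\boxtimes S_a$.
Then $\pi$ is a summand of the representation induced from $\pi_{\phi_1}\boxtimes\pi_0$
for some $\pi_0\in\Pi_{\phi_0}$.
Passing from $\pi_0$ to $\pi$ raises both $d$ and $r$ by $a$,
and does not change the left-hand side.
So we may assume that $\phi$ is discrete, and hence multiplicity-free.

Let $\rho$ be a unitary supercuspidal representation of $\GL_m(E)$, and let $x\in\R$.
Write $\Jac\,\pi$ for the coefficient of $\rho|\cdot|^x$ in the semisimplified Jacquet module
of $\pi$ for the Levi subgroup $\GL_m(E)\times G'$.
On the twisted general linear group, let $\Jac$ be the coefficient of
$\rho|\cdot|^x\boxtimes(\,\cdot\,)\boxtimes{}^c\rho^\vee|\cdot|^{-x}$.
Jacquet modules commute with ordinary and twisted transfer for quasi-split groups
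\cite[Section 6, Appendix C]{X1}.
Here this means that $\Jac$ preserves stability,
that it commutes with the injective transfer in \eqref{ECR1},
and that $\Jac\circ\Trans=\Trans\circ(\Jac\otimes1+1\otimes\Jac)$ in \eqref{ECR2}.

By the geometric lemma and \cite[Proposition 9.5]{Z},
$\Jac\,\pi_\phi=0$ unless $a=2x+1\geq2$ and $\rho\boxtimes S_a\subset\phi$.
In that case $\Jac\,\pi_\phi=\pi_{\phi'}$,
where $\phi'$ is obtained by replacing $\rho\boxtimes S_a$ with $\rho\boxtimes S_{a-2}$.
By \eqref{ECR1}, $\Jac\,\Theta(\phi,1)$ is accordingly $0$ or $\pm\Theta(\phi',1)$.
The sign is $+$, since all multiplicities are non-negative.
Suppose that we are in the nonzero case.
Applying the same to $\phi_\pm$ and using \eqref{ECR2}, we get
\[
\Jac\,\Theta(\phi,s)=\Theta(\phi',s')\qquad(s\in\cA_\phi),
\]
where $s\mapsto s'$ is the natural surjection $\cA_\phi\to\cA_{\phi'}$.
By Fourier inversion, $\Jac\,\pi\neq0$ if and only if $\pair{\cdot,\pi}_\phi$
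factors through $\cA_{\phi'}$,
and then $\Jac\,\pi$ is the member of $\Pi_{\phi'}$ with that character.
Passing from $\pi$ to $\Jac\,\pi$ lowers both $d$ and $r$ by $1$,
and does not change the left-hand side.

There remains the case where $\Jac\,\pi=0$ for all $\rho$ and $x$. Then $d(\pi)=0$.
For each $\rho\boxtimes S_a\subset\phi$ with $a\geq2$,
the character of $\pi$ is non-trivial on the kernel of $\cA_\phi\to\cA_{\phi'}$.
This kernel is generated by $e(\rho,2)$ if $a=2$,
and by $e(\rho,a)e(\rho,a-2)$ if $a>2$ and $\rho\boxtimes S_{a-2}\subset\phi$.
Otherwise it is trivial.
So for each $\rho$, the integers $a$ that occur form one of two sequences.
\begin{itemize}
\item The sequence $1,3,\dots,2k-1$ contributes the even number $\lfloor k^2/2\rfloor$
to $r(\phi)$, and nothing to $s_\psi$.
\item The sequence $2,4,\dots,2k$ contributes $k(k+1)/2$ to $r(\phi)$.
Since $\pair{e(\rho,2i),\pi}_\phi=(-1)^i$,
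it contributes $(-1)^{k(k+1)/2}$ to $\pair{s_\psi,\pi}_\phi$.
\end{itemize}
The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{main} (1)}
The first two assertions hold because $\bS$ is an equivalence and $\sgn_\phi$ is a character.
Write $D$ for the operator $D^1$ on $G^\circ$, and for $D^\epsilon$ on $G^\circ\epsilon$.
By \eqref{character} and Lemmas \ref{sgn} and \ref{parity},
\begin{equation}\label{dual}
\Theta(\psi,s)=\sgn_\phi(s)(-1)^{r(\phi)}\sum_{\pi\in\Pi_\phi}\pair{s,\pi}_\phi(-1)^{d(\pi)}\bS\pi
=(-1)^{r(\phi_+)+r(\phi_-)}D\,\Theta(\phi,s).
\end{equation}
In particular, $\Theta(\psi,1)=(-1)^{r(\phi)}D\,\Theta(\phi,1)$.
The same holds for $\psi_\pm$, and $r$ is unchanged by conjugate-self-dual twists.

By \cite[Theorem 1.5]{Hi} and \cite[(A.1)]{X2}, the operator $D$ preserves stability,
and the transfers in \eqref{ECR1} and \eqref{ECR2} commute with the operators $D^\vartheta$
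of the groups involved.
Apply these operators to the two relations for $\phi$.
By \eqref{dual} and Proposition \ref{beta}, we obtain the two relations for $\psi$,
multiplied by $(-1)^{r(\phi)}$ and $(-1)^{r(\phi_+)+r(\phi_-)}$ respectively. \qed

\section{The local intertwining relation}\label{sec.LIR}
We prove Theorem \ref{main} (2) by applying $\bS$ to the tempered relation.
The notation is that of Section \ref{sec.NIO}.

\subsection{Normalizing factors}
\begin{lem}\label{gamma}
Let $U$ be a self-dual representation of $W_F\times\SL_2(\C)$, bounded on $W_F$.
Let $U'$ be its pullback along $w\mapsto(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2}))$. Then
\[
\lim_{z\to0}\frac{\gamma_A(-z,U)}{\gamma_A(z,U')}=(-1)^{\dim(U')^{W_F}}.
\]
\end{lem}
\begin{proof}
Let $m_a$ be the multiplicity of $\mathbf{1}\boxtimes S_a$ in $U$.
The usual gamma factors satisfy $\gamma(z,U)=\gamma(z,U')$.
For self-dual $Y$, we have $\gamma_A(z,Y)=\gamma(z,Y)L(1+z,Y)/L(1-z,Y)$.
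So the quotient equals
\[
\frac{\gamma(-z,U)}{\gamma(z,U)}\cdot\frac{L(1-z,U)}{L(1+z,U)}\cdot\frac{L(1-z,U')}{L(1+z,U')}.
\]
Each factor has the form $f(-z)/f(z)$, and so tends to $(-1)^{\mathrm{ord}_0f}$.
The function $\gamma(z,U)$ has a zero of order $m_1$, and $L(1+z,U)$ is regular and nonzero.
The function $L(1+z,U')$ has a pole of order $m_3+m_5+\cdots$,
the multiplicity of $|\cdot|^{-1}$ in $U'$.
Finally, $m_1+m_3+m_5+\cdots=\dim(U')^{W_F}$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (2)}
Every member of $\Pi_{\psi_M}$ has the form $\bS\pi_M=\bS\tau\boxtimes\bS\pi_0$
with $\pi_M=\tau\boxtimes\pi_0\in\Pi_{\phi_M}$. Put $Q=\tl w^{-1}P\tl w$.
The torus $\widehat{A}$ acts on $\fh=\fh_\phi$, with weight spaces $\fh_\beta$.
Let $\fh_\pm$ be the sum of the $\fh_\beta$ with $\pm\beta\in\Sigma_P$. Then
\begin{equation}\label{h}
\fh=(\fh_+\oplus\fh_-)\oplus\fh_\GL\oplus\fh_{\phi_0},\qquad
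\fh_\GL=\bigoplus_{i=1}^t\End_{W_E}(\phi_{\psi_i}),
\end{equation}
and $u$ preserves each of the three summands.

\medskip\noindent
\textbf{Step 1: the opposite parabolic subgroup.}
In this step, all operators are attached to $(\pi_M,\phi)$. By \eqref{product},
\[
R_{\ol Q|Q}R_{Q|P}=R_{\ol Q|\ol P}R_{\ol P|Q}R_{Q|P}=R_{\ol Q|\ol P}R_{\ol P|P}.
\]
Also $\ell(A_u)R_{\ol Q|Q}=R_{\ol P|P}\,\ell(A_u)$,
because $\tl w$ matches the two integrals and $u$ matches their normalizing factors.
So the invertible operator $R_{\ol P|P}$ conjugates $R(u,\pi_M,\phi)$ into
\[
T=C\cdot\ell(A_u(\pi_M,\phi))\circ R_{\ol Q|\ol P}(\pi_M,\phi)\in\End_G(I_{\ol P}\pi_M).
\]
Now $I_P(\bS\pi_M)=\bS(I_{\ol P}\pi_M)$ is the direct sum of the $\bS\pi$,
for $\pi$ an irreducible summand of $I_P(\pi_M)$.
By the tempered case of \eqref{LIR}, the operator $\bS T$ acts on $\bS\pi$ by $\pair{s_u,\pi}_\phi$.
It remains to show that
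\begin{equation}\label{goal}
\bS T=\det(u\,|\,\fh)\,R(u,\bS\pi_M,\psi).
\end{equation}

\medskip\noindent
\textbf{Step 2: the intertwining operator.}
Put $U_\beta=\hg_\beta\circ\phi_M$.
Since the $\phi_i$ are conjugate-self-dual, some element of $S_\phi$
exchanges $X_i$ and $X_{-i}$ for all $i\geq 1$.
Hence $U_\beta\cong U_{-\beta}\cong U_\beta^\vee$.
The twist by $z\lambda_0$ multiplies $U_\beta$ by $|\cdot|^{n_\beta z}$,
where $n_{-\beta}=-n_\beta\neq0$.
So, along this line, the normalizing factors of
$R_{\ol Q|\ol P}(\pi_M,\phi)$ and $R_{Q|P}(\bS\pi_M,\psi)$ are respectively
\[
\prod_{\beta\in\Sigma_P\setminus\Sigma_Q}\gamma_A(-n_\beta z,U_\beta)
\quad\text{and}\quad
\prod_{\beta\in\Sigma_P\setminus\Sigma_Q}\gamma_A(n_\beta z,U'_\beta).
\]
Factor both operators along a minimal gallery from $P$ to $Q$,
and apply Proposition \ref{J} and Lemma \ref{gamma} at each wall.
As $(U'_\beta)^{W_F}=\fh_\beta$, we obtain
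\[
\bS\bigl(R_{\ol Q|\ol P}(\pi_M,\phi)\bigr)=(-1)^kR_{Q|P}(\bS\pi_M,\psi),\qquad
k=\sum_{\beta\in\Sigma_P\setminus\Sigma_Q}\dim\fh_\beta .
\]
Here $k$ is the codimension of $\fh_+\cap u^{-1}\fh_+$ in $\fh_+$.
The trace form makes $\fh_+\oplus\fh_-$ a quadratic space in which $\fh_+$ is maximal isotropic.
Two maximal isotropic subspaces are in the same orbit of the special orthogonal group
if and only if their intersection has even codimension in each.
An isometry of determinant $-1$ exchanges the two orbits. Therefore
\[
(-1)^k=\det(u\,|\,\fh_+\oplus\fh_-).
\]

\medskip\noindent
\textbf{Step 3: the general linear factors.}
The standard module of $\bS\tau$ is induced from the supercuspidal representation
$\sigma=\boxtimes_{i,x}\,\rho_i|\cdot|^x$ of an $\alpha$-stable standard Levi subgroup
$L\subset M_\GL$, where $x$ runs over $\frac{b_i-1}{2},\frac{b_i-3}{2},\dots,-\frac{b_i-1}{2}$.
The representation $\sigma$ is $\alpha$-stable.
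By Lemmas \ref{cuspidal} and \ref{whittaker},
$\bS(A_\alpha(\tau))=\det(\alpha\,|\,\fa_L)A_\alpha(\bS\tau)$.

Both $\fa_L$ and $\fh_\GL$ have a natural basis $(e_{i,x})$
indexed by the constituents $\rho_i|\cdot|^x$.
The actions of $\alpha$ and $u$ on these bases are given by the same rule:
$e_{i,x}\mapsto e_{j,x}$ if $uX_i=X_j$, and $e_{i,x}\mapsto-e_{j,-x}$ if $uX_i=X_{-j}$. Hence
\[
\bS(A_\alpha(\tau))=\det(u\,|\,\fh_\GL)\,A_\alpha(\bS\tau).
\]

\medskip\noindent
\textbf{Step 4: the classical factor.}
By \eqref{inner} and the definition of the pairing for $\psi_0$,
\[
\bS\bigl(\pair{s_0,\pi_0}_{\phi_0}\pi_0(\epsilon_0)\bigr)
=\det(u\,|\,\fh_{\phi_0})\,\pair{s_0,\bS\pi_0}_{\psi_0}\,(\bS\pi_0)(\epsilon_0).
\]

Combine Steps 2--4, using \eqref{Au} and \eqref{ell}.
By \eqref{h}, the three signs multiply to $\det(u\,|\,\fh)=\sgn_\phi(s_u)$.
This proves \eqref{goal}, and with it Theorem \ref{main}. \qed

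\begin{ex}
Let $G=\Sp_2(F)$, $M=\GL_1(F)$ and $\phi=\psi=\omega\oplus\mathbf{1}\oplus\omega$
with $\omega^2=\mathbf{1}$.
Let $u$ represent the non-trivial Weyl element. Step 3 gives the sign $-1$.
If $\omega=\mathbf{1}$, then $\fh=\mathfrak{so}_3$, and Step 2 gives a second sign $-1$.
The total sign is $1$, as it must be, since $I_P(\mathbf{1})$ is irreducible.
If $\omega\neq\mathbf{1}$, then $\fh=\mathfrak{so}_2$ and the total sign is $-1$.
This reflects the fact that Aubert duality exchanges the two summands of $I_P(\omega)$.
\end{ex}

\appendix
\section{On the other two main theorems}\label{sec.other}
Theorems 1.8.1 and 1.9.1 of \cite{AGIKMS} were not used above.
This appendix shortens their deduction from Shahidi's formula \eqref{shahidi}.
That formula is \cite[Theorem 3.5]{Sh}, with the normalization and the comparison
with Artin factors supplied in \cite[Sections 2.2, 2.6, A.2]{AGIKMS}.
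We take it as given, and neither reprove nor simplify it.
Here $F$ is any local field of characteristic zero, $G$ may also be $\GL_N(E)$,
and the notation is that of \cite[Sections 1.7--1.9]{AGIKMS}.

\subsection{Generic tempered representations}
Let $\pi$ be a generic tempered representation of $M$ with parameter $\phi$,
and let $\Omega$ denote the Jacquet integral.
Let $w$ carry $M$ to the Levi subgroup of a standard parabolic subgroup $P'$.
Put $Q=\tl w^{-1}P'\tl w$ and $U_\lambda=(\hn_P/(\hn_P\cap\hn_Q))\circ\phi_\lambda$.
For connected $G$, Shahidi's formula is
\begin{equation}\label{shahidi}
\Omega(\pi_\lambda)=\lambda(w)^{-1}\gamma(0,U_\lambda)\,\Omega(w\pi_\lambda)\circ J_P(w,\pi_\lambda).
\end{equation}
Set $\Lambda_P(\phi_\lambda)=L(1,\hn_P\circ\phi_\lambda)$. Then
\[
\frac{\gamma(0,U_\lambda)}{\gamma_A(0,U_\lambda)}=\frac{L(1,U_\lambda^\vee)}{L(1,U_\lambda)}
=\frac{\Lambda_Q(\phi_\lambda)}{\Lambda_P(\phi_\lambda)}
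=\frac{\Lambda_{P'}(w\phi_\lambda)}{\Lambda_P(\phi_\lambda)},
\]
so \eqref{shahidi} becomes
\begin{equation}\label{coboundary}
\Lambda_P(\phi_\lambda)\,\Omega(\pi_\lambda)
=\Lambda_{P'}(w\phi_\lambda)\,\Omega(w\pi_\lambda)\circ R_P(w,\pi_\lambda).
\end{equation}
The two factors $\Lambda$ are finite and nonzero at $\lambda=0$.
They are equal there if $P'=P$ and $w\pi\cong\pi$,
or if $G=\GL_N(E)$, $P'=\theta(P)$ and $w\pi\cong\pi\circ\theta$.
In these cases $\Omega(w\pi)\circ R_P(w,\pi)=\Omega(\pi)$, which is Theorem 1.8.1.
For $\rO_{2n}(F)$ and $\det w=1$, restrict functions to $G^\circ$
and apply \eqref{coboundary} to each constituent of $\pi|_{M^\circ}$;
the factors $\Lambda$ are invariant under $\epsilon$.
If $\det w=-1$, do the same after writing
$R_P(w,\pi)=R_{\epsilon P\epsilon^{-1}}(w\epsilon^{-1},\epsilon\pi)\circ L(\epsilon)$.
This replaces the counting arguments of \cite[Sections 2.4, 2.5]{AGIKMS}.

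\subsection{The twisted general linear group}
What follows is the argument of \cite[Section 3]{AGIKMS}, condensed by means of \eqref{coboundary}.
Let $G=\GL_N(E)$, let $\pi=\pi_\psi$ be a representation of $M$ fixed by $x=w\rtimes\theta$,
and let $\tl R$ be the normalized twisted operator on the irreducible representation $I_P(\pi)$.
Theorem 1.9.1 asserts that $\tl R=A_\theta(I_P(\pi))$.

For essentially tempered $\tau$, the operators $R(y,\tau_\lambda)$ are multiplicative
in $y\in W^G\rtimes\pair{\theta}$.
They are holomorphic and nonzero at $\lambda=0$ if the exponents of $\tau$ are non-increasing
(see \cite{Ar1}).
Let $\tau$ be the inducing datum of the standard module of $\pi$.
It is fixed by $x$; let $B\colon x\tau\to\tau$ be the Whittaker-normalized isomorphism.
The long intertwining operator of $M$, attached to an element $w_1$ commuting with $x$,
realizes $\pi$ inside the representation induced from $w_1\tau$.
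For $\lambda\in\fa_{M,\C}^*$, the operator $B\circ R(x,w_1\tau_\lambda)$ restricts on
$I_P(\pi_\lambda)$ to the family $\tl R(\lambda)$ defining $\tl R$,
since the integrals and the normalizing factors coincide.

Choose $y\in W^G$ such that $y^{-1}\tau$ has non-increasing exponents,
so that it induces the standard module of $I_P(\pi)$.
Then $q(\lambda)=R(w_1y,y^{-1}\tau_\lambda)$ takes values in $I_P(\pi_\lambda)$,
and $q(0)\neq0$ is the Langlands quotient map. Multiplicativity gives
\[
\tl R(\lambda)\circ q(\lambda)=q(x\lambda)\circ B\circ R(y^{-1}xy,y^{-1}\tau_\lambda).
\]
Put $\lambda=0$.
For non-increasing exponents, the two factors $\Lambda$ in \eqref{coboundary}
are still finite, nonzero and equal.
So $B\circ R(y^{-1}xy,y^{-1}\tau)$ fixes the Whittaker functional of the standard module,
and $\tl R=A_\theta(I_P(\pi))$.

\end{document}
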